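# The Approximability of Automatic Control Skips

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a quantum circuit is controlled, a subset of gates that multiplies to the identity needs no control. Emanuel *et al.* modeled the choice of this subset as Max Conjugation Pairs, proved the problem NP-hard, and gave a heuristic with no approximation guarantee. We determine the optimal approximation ratio, up to logarithmic factors, for every finite gate set. Let $d$ be the largest number of gates on one qubit. Let $\kappa$ be the largest number of qubits of a basis gate on which that gate conserves no nontrivial single-qubit observable, or $1$ if there are none. A polynomial-time algorithm attains the ratio $O(d^{1-1/\kappa}\ln^{\kappa}d)$. For $\kappa\ge2$ and large $d$, none attains $d^{1-1/\kappa}/\ln^{\kappa+1}d$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. In particular, Clifford+T circuits written with CX admit a 5-approximation, whereas adding SWAP or iSWAP to the basis raises the optimal ratio to about $\sqrt d$.

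## I. Introduction

Many quantum algorithms apply a subroutine conditioned on the state of another qubit. The direct implementation attaches a control to every gate of the subroutine, which greatly increases the two-qubit and T-gate counts.

Some of these controls are unnecessary. Let $U=\prod_{a=1}^n\mathcal U_a$, and suppose the operations in a subset $S$ multiply, in their original order, to the identity. Then

$$
\mathrm{ctrl}(U)=\prod_a\begin{cases}\mathcal U_a & a\in S,\\ \mathrm{ctrl}(\mathcal U_a)& a\notin S,\end{cases}\tag{1}
$$

as one sees by considering each value of the control. Compilers use this identity when the program marks a computation and its uncomputation [2, 3].

Emanuel *et al.* [1] proposed finding such subsets automatically. They considered subsets made of pairs of mutually inverse gates, and proved that the resulting problem, Max Conjugation Pairs (MCP), is NP-hard even for nine parametric basis gates on at most three qubits. They also gave a dynamic program that treats all gates as non-commuting. The same recursion computes the cancellation norm in a free group [4, 5].

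These results leave open how close to optimal a compiler can get. The dynamic program may lose a factor linear in $n$: on $\mathrm H_1\cdots \mathrm H_m\,\mathrm T_1\cdots \mathrm T_m\,\mathrm H_1\cdots \mathrm H_m$ it selects one pair, although all $m$ can be selected. The reduction of Ref. [1], for gates of bounded size, starts from independent set in graphs of bounded degree, so it cannot exclude a constant-factor approximation. We know of no later bounds for MCP. Recent hardness results for circuit synthesis, such as Ref. [6], concern a different problem.

In this paper we show that the optimal ratio is governed by a single integer $\kappa$, which can be read off the basis gates. With at most $d$ gates per qubit, the bounds are as follows.

| Gate set | Ratio attained | Ratio that is hard to attain |
|---|---|---|
| The CX-based basis used in Ref. [1] | $5$ | some constant above $1$ |
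| One- and two-qubit gates, including SWAP or iSWAP | $O(\sqrt d)$ | $\sqrt d/\ln^3 d$ |
| Any finite set | $O(d^{1-1/\kappa}\ln^\kappa d)$ | $d^{1-1/\kappa}/\ln^{\kappa+1}d$, if $\kappa\ge2$ |

The lower bound uses two established techniques. One is the noise test of Khot *et al.* [7], in the multi-query form of Manurangsi, Nakkiran and Trevisan [8]. The other is degree reduction by copying and sampling [9, 10]. The new step is to identify constraint systems that the order of gates in a circuit can encode, and to show that the test remains sound within that class. For explicit gates, the lower bound also covers all subsets allowed by Eq. (1).

## II. Problem formulation

Fix a finite gate set $\mathcal G$ that is closed under inversion. A $k$-qubit gate $g$ has *legs* $[k]=\{1,\dots,k\}$, and we assume that it acts nontrivially on each. We write $g_{\mathbf q}$ for $g$ applied to a tuple $\mathbf q$ of distinct qubits. The *load* $d\ge 2$ of a circuit is the largest number of operations on one qubit. Implicit constants depend only on $\mathcal G$.

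A *conjugation pair*, or simply a pair, consists of positions $a<b$ with $\mathcal U_b=\mathcal U_a^\dagger$. Two pairs *interlace* if their ends alternate. Each pair carries the weight of its basis gate, a fixed number $w(g)=w(g^\dagger)>0$.

**Definition** [1]. A set of pairs is *feasible* if no two of them share a position and any two that interlace have commuting gates. **Max Conjugation Pairs** asks for a feasible set of maximum weight.

Nested pairs are allowed, as in the discussion and the algorithm of Ref. [1]. A feasible set multiplies to the identity, since its shortest pair commutes with every selected gate between its ends and can be canceled first. An algorithm has *ratio* $\alpha$ if it always returns at least $1/\alpha$ of the optimal weight.

**Definition.** A set $I$ of legs of $g$ is *passive* if $g=\sum_c|c\rangle\langle c|_I\otimes g_c$ for some orthonormal basis $\{|c\rangle\}$ of those legs. A leg $i$ is *active* if $\{i\}$ is not passive. Equivalently, $g$ commutes with no nonscalar observable on leg $i$. We let $\kappa=\kappa(\mathcal G)$ be the largest number of active legs of a gate in $\mathcal G$, and set $\kappa=1$ if there are none.

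The sets $\emptyset$ and $[k]$ are always passive. CX and Toffoli have no active legs, because they conserve Z on each control and X on the target. SWAP, iSWAP and Fredkin each have two.

**Lemma 1.** (a) Suppose $\mathbf q$ and $\mathbf q'$ agree on the legs in $I$ and have no other qubit in common. Then $g_{\mathbf q}$ and $g_{\mathbf q'}$ commute if and only if $I$ is passive.

(b) If $I$, $J$ and $I\cap J$ are passive, so is $I\cup J$.

*Proof.* (a) If $I$ is passive, both operators are block diagonal in one basis of the shared qubits, and their blocks act on disjoint qubits. Conversely, write $g=\sum_\alpha A_\alpha\otimes E_\alpha$, where the $E_\alpha$ are the matrix units outside $I$. The commutator is $\sum_{\alpha,\beta}[A_\alpha,A_\beta]\otimes E_\alpha\otimes E_\beta$. If it vanishes, then by unitarity so does $[g_{\mathbf q},g_{\mathbf q'}^\dagger]$. Hence $[A_\alpha,A_\beta]=[A_\alpha,A_\beta^\dagger]=0$ for all $\alpha,\beta$, and the $A_\alpha$ have a common orthonormal eigenbasis.

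(b) Put $C=I\cap J$ and write $g=\sum_c|c\rangle\langle c|_C\otimes g_c$. Two copies of $g$ sharing legs $I'\supseteq C$ commute exactly when they commute in each block $c$. By (a), $I'$ is therefore passive for $g$ if and only if $I'\setminus C$ is passive for every $g_c$. Thus each $g_c$ commutes with the projectors of a basis on $I\setminus C$ and with those of a basis on $J\setminus C$. These two sets are disjoint, so $g_c$ is block diagonal in the product basis. ∎

**Theorem 1.** Let $\kappa\ge2$. For every sufficiently large constant $d$, no polynomial-time algorithm for MCP on $\mathcal G$-circuits of load at most $d$ has ratio $d^{1-1/\kappa}/\ln^{\kappa+1}d$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

We first describe the constraints that a circuit can encode. A *layered system* has $j\ge2$ disjoint layers of variables and a list of *terms*. A term names one variable $q_i$ in each layer $i$, and has an integer *address* $(m_1,c_1,\dots,m_j,c_j)$. A labeling $\lambda$ of the variables *satisfies* the term if $\lambda(q_i)=m_i$ for all $i$. We impose one condition:

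$(\ast)$ Two terms that name the same variable in layer $i$ agree in $m_1,c_1,\dots,m_{i-1},c_{i-1}$ and differ in $c_i$.

**Lemma 2.** Let $g$ have at least $j$ active legs. A system with $j$ layers, in which each variable is named at most $\Lambda$ times, can be converted in polynomial time into a circuit over $\{g,g^\dagger\}$ of load at most $2\Lambda$. The pairs of the circuit correspond bijectively to the terms. A set of pairs is feasible if and only if one labeling satisfies all of its terms.

*Proof.* Two terms share at most one variable. Indeed, if they shared variables in layers $i<i'$, then $(\ast)$ would make them both differ and agree in $c_i$.

Use one qubit per variable, and fix $j$ active legs of $g$. For each term, place these legs on $q_1,\dots,q_j$ and the other legs on qubits private to the term. The first half of the circuit lists these gates in lexicographic order of $(m_1,c_1,\dots,m_j,c_j)$. The second half lists their inverses in lexicographic order of $(m_1,-c_1,\dots,m_j,-c_j)$. Ties are broken arbitrarily.

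Different terms have different supports, so there is exactly one pair per term. Two pairs interlace exactly when they have the same order in both halves. Terms with no common variable give commuting gates.

Two terms sharing a variable in layer $i$ give non-commuting gates, by Lemma 1(a). By $(\ast)$, their addresses first differ at $m_i$ or at $c_i$. They therefore interlace exactly when they demand different labels $m_i$ of the shared variable. ∎

We use two known results. A *unique game* is a bipartite multigraph with edge set $E$ and a permutation $\pi_e$ of $[N]$ on each edge $e=uv$, where $u$ is the left vertex. Its value is the largest fraction of edges on which a labeling $\sigma$ achieves $\sigma(u)=\pi_e(\sigma(v))$. The 2-to-2 games theorem implies the following.

**Fact A** [11]. For every $\eta>0$ there is an $N$ for which it is NP-hard to distinguish unique games of value at least $1/3$ from those of value at most $\eta$.

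A *$\rho$-copy* of $x\in\mathbb Z_L^N$ independently keeps each coordinate with probability $\rho$, and otherwise resamples it uniformly. Let $\mathcal Tf(x)$ be the mean of $f$ over $\rho$-copies of $x$. The influence $\mathrm{Inf}^{\le D}_b(f)$ is the squared Fourier weight of $f$ on characters that involve coordinate $b$ and at most $D$ coordinates in total. It is convex in $f$. For $[0,1]$-valued $f$, each influence is at most $1$ and their sum is at most $D$.

**Fact B** (Theorem 3.1 of Ref. [12], combined with Gaussian hypercontractivity [13]). For all $L$, $0<\rho<1$ and $\varepsilon>0$ there are $\delta>0$ and $D$, independent of $N$, with the following property. If $f,f':\mathbb Z_L^N\to[0,1]$ have means $\nu,\mu$, and $\mathrm{Inf}^{\le D}_b(f)<\delta$ for every $b$, then

$$\mathbb E[f'\cdot\mathcal Tf]\le(\mu\nu)^{1/(1+\rho)}+\varepsilon .$$

*Proof of Theorem 1.* Let $L$ be a large integer, and set

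$$\ell=\lceil\ln L\rceil,\qquad \rho=1/\ell,\qquad r=\ell L^\kappa,\qquad \Lambda=100\kappa r .$$

Take $\delta$ and $D$ from Fact B with $\varepsilon=L^{-\kappa-1}$. Call $f$ *flat* if all its influences $\mathrm{Inf}^{\le D}_b(f)$ are below $\delta$. With $C=\exp(\kappa+1)+1$, every flat $[0,1]$-valued $f$ of mean $\nu$ satisfies

$$\Pr_x\big[\mathcal Tf(x)>C(\nu+1/L)\big]\le L^{-\kappa}.\tag{2}$$

To see this, suppose the event has probability $\mu>L^{-\kappa}$, and put $\beta=\mu(\nu+1/L)>L^{-\kappa-1}$. Take $f'$ in Fact B to be the indicator of the event. This gives the contradiction

$$C\beta<\beta^{1/(1+\rho)}+\varepsilon\le\beta L^{(\kappa+1)\rho}+\beta\le C\beta .$$

*A random term.* Start from a unique game of Fact A with $\eta=\delta^2L^{-\kappa}/(4D)$. Choose a left vertex $u$ with probability proportional to its degree, and a uniform $x\in\mathbb Z_L^N$. Then, independently for $i=1,\dots,\kappa$, choose:

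- a uniform edge $e_i=uv_i$ at $u$;
- a $\rho$-copy $y^i$ of $x\circ\pi_{e_i}$, where $(x\circ\pi)_b=x_{\pi(b)}$;
- uniform $m_i\in\mathbb Z_L$ and $c_i\in[\Lambda]$;
- a uniform index $s_i\in[\deg(v_i)(L\Lambda)^{\kappa-i}]$.

The term has address $(m_1,c_1,\dots,m_\kappa,c_\kappa)$ and variables

$$q_i=(h_i,\ v_i,\ y^i+m_i\mathbf 1,\ s_i),\qquad h_i=(m_1,c_1,\dots,m_{i-1},c_{i-1}),$$

where $\mathbf 1$ is the all-ones vector. The range of $s_i$ is chosen so that every layer has the same number $Q=|E|L^N(L\Lambda)^{\kappa-1}$ of variables, and $q_i$ is uniform among them. Note that $c_i$ is independent of $q_i$.

*Completeness.* Suppose $\sigma$ satisfies at least a third of the edges, and put $\lambda(h,v,z,s)=z_{\sigma(v)}$. The term is satisfied if $y^i_{\sigma(v_i)}=0$ for all $i$. This happens whenever $x_{\sigma(u)}=0$, all edges $e_i$ are satisfied, and the noise keeps the $\kappa$ relevant coordinates. By Jensen's inequality, all the edges are satisfied with probability at least $3^{-\kappa}$. Hence

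$$\Pr[\lambda\text{ satisfies the term}]\ge(3\ell)^{-\kappa}L^{-1}.\tag{3}$$

*Soundness.* Suppose the game has value at most $\eta$, and let $\lambda$ be any labeling with values in $\mathbb Z_L$. For a fixed address, define

$$F_{i,v}(y)=\Pr_s[\lambda(h_i,v,y+m_i\mathbf 1,s)=m_i],\qquad f_{i,u}(x)=\mathop{\mathbb E}_{e=uv}F_{i,v}(x\circ\pi_e).$$

The term is satisfied with probability $\mathbb E\prod_i\mathcal Tf_{i,u}(x)$, where the average is over the address, $u$ and $x$.

Fix the address and $i$, and let $\theta$ be the probability over $u$ that $f_{i,u}$ is not flat. Label each such $u$ by a coordinate $b$ of influence at least $\delta$. By convexity, on at least a $\delta/2$ fraction of the edges $e=uv$ at $u$, the coordinate $\pi_e^{-1}(b)$ has influence at least $\delta/2$ on $F_{i,v}$. Each $v$ has at most $2D/\delta$ such coordinates, and we label it by a random one if any exist. This satisfies an expected fraction at least $\theta\delta^2/(4D)$ of the edges. Thus $\theta\le L^{-\kappa}$.

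Let $\nu_i$ be the mean of $f_{i,u}$. Since $y+m_i\mathbf 1$ is uniform when $y$ is,

$$\nu_i=\mathop{\mathbb E}_{e=uv}\Pr_{z,s}[\lambda(h_i,v,z,s)=m_i].$$

This depends only on $u$, $h_i$ and $m_i$, and its average over $m_i$ is $1/L$ for every $u$ and $h_i$. Averaging over $m_\kappa$ first, then over $m_{\kappa-1}$, and so on, gives $\mathbb E\prod_i(\nu_i+1/L)=(2/L)^\kappa$. Together with Eq. (2) and the bound on $\theta$, this yields

$$\Pr[\lambda\text{ satisfies the term}]\le C_1L^{-\kappa},\qquad C_1=(2C)^\kappa+2\kappa.\tag{4}$$

*Bounding the load.* Draw $rQ$ independent terms. Delete a term if, for some $i$, at least $\Lambda$ other drawn terms have the same $q_i$, or another drawn term has the same $(q_i,c_i)$. The survivors satisfy $(\ast)$, because $h_i$ is part of the name of $q_i$. They name each variable at most $\Lambda$ times. By Markov's inequality, a term is deleted with probability at most $2\kappa r/\Lambda=1/50$, even conditioned on its value.

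In the completeness case, the number of drawn terms satisfied by $\lambda$ is binomial. By Eq. (3), its mean is $M\ge3^{-\kappa}\ell^{1-\kappa}L^{\kappa-1}Q$. It is at least $3M/4$ except with probability $16/M$, by Chebyshev's inequality. At most $M/4$ of these terms are deleted, except with probability $0.08$. For large $L$, at least $M/2$ therefore survive with probability at least $0.9$.

In the soundness case, Eq. (4) shows that the number $\xi$ of drawn terms satisfied by a fixed labeling obeys $\mathbb E\,2^\xi\le\exp(C_1\ell Q)$. There are $L^{\kappa Q}\le\exp(\kappa\ell Q)$ labelings. Put $C_2=(C_1+\kappa+1)/\ln2$. By a union bound, except with probability $\exp(-\ell Q)$, no labeling satisfies $C_2\ell Q$ terms.

Lemma 2 now gives a circuit of polynomial size and load at most $2\Lambda=200\kappa\ell L^\kappa$, in which all pairs have equal weight. The bounds on its optimum in the two cases differ by a factor $\Omega(L^{\kappa-1}/\ell^\kappa)$. Given $d$, take the largest $L$ with $2\Lambda\le d$, so that $L=\Theta((d/\ln d)^{1/\kappa})$. The factor is then $\Omega(d^{1-1/\kappa}/(\ln d)^{\kappa+1-1/\kappa})$, which exceeds the stated ratio for large $d$. ∎

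## III. Results

We now show that the exponent in Theorem 1 is optimal for every gate set.

**Theorem 2.** For every finite $\mathcal G$, MCP has a deterministic polynomial-time algorithm with ratio $O(d^{1-1/\kappa}\ln^\kappa d)$. If all gates act on at most two qubits, the ratio is $O(d^{1-1/\kappa})$.

There are finitely many weights, so at the cost of a constant factor we may count pairs. Group the operations into *classes* $\{V,V^\dagger\}$, and fix one description $V=g_{\mathbf q}$ for each class. Every pair lies within a class.

Choose a $k$-qubit gate $g\in\mathcal G$ and assign each qubit a *role* in $[k]$. Keep only the classes $g_{\mathbf q}$ in which $q_i$ has role $i$ for every $i$. Standard hash families of polynomial size give $k$-wise independent roles, each with probability at least $1/(2k)$. We try every $g$ and every member of such a family. One of these choices retains a constant fraction of an optimal solution.

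In the remaining instance, two classes can share a qubit only on the same leg. For pairs $p,p'$, let $I(p,p')$ be the set of legs on which their qubits agree. By Lemma 1(a), their gates commute exactly when $I(p,p')$ is passive.

If $g$ has no active leg, Lemma 1(b) makes every set passive. Taking as many disjoint pairs as possible from each class is then optimal. We may thus assume that $g$ has $j$ active legs, with $1\le j\le\kappa$. Call a qubit active if its role is an active leg.

The next lemma combines solutions found separately on each qubit. Like known algorithms for constraint satisfaction over large alphabets [14], it returns the better of solutions suited to different regimes.

**Lemma 3.** Let $\mathfrak P$ be a set of pairs, and let $\mathfrak P_q$ consist of those acting on $q$. For each active qubit $q$, let $\mathcal F_q$ be a nonempty family of subsets of $\mathfrak P_q$, closed under taking subsets. Suppose that any rational linear weight function can be maximized over $\mathcal F_q$ in polynomial time. Call $S\subseteq\mathfrak P$ *admissible* if $S\cap\mathfrak P_q\in\mathcal F_q$ for all active $q$, and suppose admissible sets are feasible. Then one can find in polynomial time a feasible set of size at least $|S^*|/(kd)^{1-1/j}$, where $S^*$ is a largest admissible set.

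*Proof.* Maximize $\sum_px_p$ subject to the restriction of $x$ to each $\mathfrak P_q$ lying in the convex hull of the indicator vectors of $\mathcal F_q$. The value is at least $|S^*|$. By the equivalence of optimization and separation [15], we can solve this program in polynomial time. We can also write each restriction as an explicit convex combination of members of $\mathcal F_q$.

Let every active qubit independently draw a member from its combination. Keep the pairs chosen by all $j$ of their active qubits. The result is admissible and has expected size $\sum_px_p^j$. The method of conditional expectations gives an admissible set of size $A\ge\sum_px_p^j$.

We build a second solution greedily. Suppose a class has $t$ operations and its largest set of disjoint pairs has size $s$. Then it has at most $st$ pairs. Indeed, for a self-inverse gate, $\binom t2\le\lfloor t/2\rfloor t$. Otherwise, with $t_+$ copies of $V$ and $t_-$ of $V^\dagger$, we have $t_+t_-\le\min(t_+,t_-)\,t$.

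Pick a class with the largest $s$ and take $s$ disjoint pairs from it. Discard this class and all classes sharing a qubit with it, and repeat. Each step discards at most $kd$ operations, and hence at most $kds$ pairs. The result is a feasible set of size $B\ge|\mathfrak P|/(kd)$.

Hölder's inequality now gives

$$|S^*|\le\sum_px_p\le\Big(\sum_px_p^j\Big)^{1/j}|\mathfrak P|^{1-1/j}\le(kd)^{1-1/j}\max(A,B).\qquad∎$$

*Proof of Theorem 2 for $k\le2$.* Let $\mathfrak P$ contain all pairs. Let $\mathcal F_q$ consist of the subsets of $\mathfrak P_q$ with distinct ends and no interlacing. For weights $y$, the best such subset is found by the recursion of Ref. [1], run on one qubit:

$$W_{a,b}=\max\Big\{W_{a+1,b},\ \max_{c\le b:\,(a,c)\in\mathfrak P_q}\big(y_{(a,c)}+W_{a+1,c-1}+W_{c+1,b}\big)\Big\}.\tag{5}$$

Empty ranges have value zero. In an admissible set, interlacing pairs share no active leg, so the set is feasible by Lemma 1.

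It remains to show that some optimal set is admissible. Choose an optimal set minimizing $\sum_{(a,b)}\sqrt{b-a}$. If two of its interlacing pairs share an active leg, Lemma 1 forces them to share both legs, so they lie in one class. Let their ends be $a_1<a_2<a_3<a_4$. If $\mathcal U_{a_2}=\mathcal U_{a_1}^\dagger$, replace them by $(a_1,a_2)$ and $(a_3,a_4)$. Otherwise replace them by $(a_1,a_4)$ and $(a_2,a_3)$.

A selected pair that does not commute with this class interlaced neither old pair. It therefore encloses all four ends or none, and feasibility is preserved. Either replacement strictly decreases the sum, the second by strict concavity. This is a contradiction, so Lemma 3 applies. ∎

For larger gates, different classes may commute while sharing an active leg. Two Fredkin gates with the same targets are an example. We show that a large part of any solution uses such commutations in a uniform way.

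Number the operations on each qubit consecutively from $0$. The *level* of a pair on a qubit is the most significant bit in which the numbers of its two ends differ. Prescribe a level for each active leg, and let $\mathfrak P$ contain the pairs with these levels. There are at most $\lceil\log_2d\rceil^j$ choices, and we try them all. One retains at least a $\lceil\log_2d\rceil^{-j}$ fraction of an optimal solution.

For an active qubit $q$, split $\mathfrak P_q$ into *groups* according to the bits above the prescribed level. Different groups occupy disjoint time intervals. Within a group, all left ends precede all right ends. Hence two pairs of a group with distinct ends either interlace or are nested.

**Lemma 4.** Every feasible $S\subseteq\mathfrak P$ has a subset $S'$, with $|S'|\ge(8\cdot4^k)^{-k^2}|S|$, for which there are passive sets $K_i\ni i$, $i\in[k]$, such that:

1. $K_i=\{i\}$ for each leg that is not active.
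2. If $i'\in K_i$, then $K_{i'}\subseteq K_i$.
3. If $p,p'\in S'$ interlace and $i\in I(p,p')$, then $K_i\subseteq I(p,p')$.

*Proof.* For an active leg $i$, let $K_i(S)$ be the intersection of the sets $I(p,p')$ that contain $i$, over interlacing $p,p'\in S$. If there are none, let $K_i(S)=[k]$. For the other legs put $K_i(S)=\{i\}$. These sets satisfy conditions 1–3 for $S$, and they can only grow when $S$ shrinks.

Suppose some $K_i(S)$ is not passive. We enlarge it strictly while keeping at least a $1/(8\cdot4^k)$ fraction of $S$. This can happen at most $k^2$ times, which proves the lemma.

Consider one group on a qubit of role $i$, and list its pairs from $S$ by their left ends. Let $p$ interlace the largest number $t$ of listed pairs, and suppose $t>0$. Nesting is transitive, so a pair listed between two interlacing pairs interlaces at least one of them. Interlacing pairs are therefore fewer than $2t$ places apart. (This is the standard bandwidth argument for cocomparability graphs.)

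Among the $t$ pairs $p'$ that interlace $p$, at least $t/2^k$ have the same set $I=I(p,p')$. Record them as a *cluster* of type $I$. Remove from the list all pairs fewer than $4t$ places from $p$. This removes fewer than $8t$ pairs, including the cluster and every listed pair that interlaces a member of it. Repeat with the shorter list, recomputing $t$. Once $t=0$, record each remaining pair as a cluster of type $[k]$.

Do this in every group on every qubit of role $i$. The clusters cover at least $|S|/(8\cdot2^k)$ pairs. Keep the clusters of the type $I$ that covers the most pairs, which leaves at least $|S|/(8\cdot4^k)$.

Two kept pairs that interlace and share leg $i$ lie in one cluster, so they agree on $I$. The new $K_i$ thus contains $I$. The set $I$ is passive because $S$ is feasible, and it contains the old $K_i(S)$ by definition. Since the old set was not passive, the containment is strict. ∎

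*Proof of Theorem 2 for general $k$.* Try all of the constantly many systems of passive sets $K_i\ni i$ that satisfy conditions 1 and 2. For an active qubit $q$ of role $i$, define the *color* of a pair in $\mathfrak P_q$ as its tuple of qubits on the legs $K_i$. Let $\mathcal F_q$ consist of the subsets with distinct ends in which interlacing pairs have the same color. For one of the systems, the set $S'$ of Lemma 4 is admissible. We check the two remaining hypotheses of Lemma 3.

First, admissible sets are feasible. Pairs with a common end share an active qubit, so they are never both selected. Call $I\subseteq[k]$ *closed* if $i\in I$ implies $K_i\subseteq I$. For interlacing pairs of an admissible set, $I(p,p')$ is closed, so it suffices to show that closed sets are passive.

Each $K_i$ is closed, and so are unions and intersections of closed sets. Write a nonempty closed set as a union of as few sets $K_i$ as possible. Either it equals some $K_i$, or it is the union of two strictly smaller closed sets. Induction on size and Lemma 1(b) show that it is passive.

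Second, we can optimize over $\mathcal F_q$, one group at a time. Index the possible left ends from left to right and the possible right ends from right to left. A pair becomes a point $(a,b)$. Two pairs are nested exactly when one point is smaller than the other in both coordinates.

In a member of $\mathcal F_q$, each connected component of the interlacing graph has one color. A point outside a component is comparable with all of its points, and cannot lie between two incomparable ones. By connectivity, it lies above the whole component or below it. The components therefore occupy an increasing chain of boxes. Conversely, single-color matchings in an increasing chain of boxes form a member of $\mathcal F_q$. The optimum is thus given by

$$W(a,b)=\max_{0\le a'<a,\ 0\le b'<b}\big\{W(a',b')+M\big((a',a]\times(b',b]\big)\big\},\tag{6}$$

with $W=0$ when $ab=0$. Here $M$ is the largest weight of a single-color bipartite matching in the box, which is computable in polynomial time.

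Lemma 3 now gives the ratio $O(d^{1-1/j}\ln^jd)$, and $j\le\kappa$. ∎

The numerical study in Ref. [1] uses the basis $\{\mathrm X,\mathrm Y,\mathrm Z,\mathrm T,\mathrm T^\dagger,\mathrm S,\mathrm S^\dagger,\mathrm{SX},\mathrm{SX}^\dagger,\mathrm H,\mathrm{CX},\mathrm P(\theta)\}$. For this basis no linear program is needed. We assume that angles are given in a form that allows testing equality.

**Theorem 3.** For this basis, with any nonnegative weights that depend only on the class, MCP has a polynomial-time algorithm with ratio $5$. MCP is APX-hard already for circuits of CX gates with load $12$.

*Proof.* Mark each qubit $x$ or $z$ using pairwise independent fair bits. Keep the diagonal single-qubit gates on $z$-qubits, the gates $\mathrm X,\mathrm{SX},\mathrm{SX}^\dagger$ on $x$-qubits, and each CX with a $z$-control and an $x$-target. All kept gates commute, so we can take as many disjoint pairs as possible from each kept class. Every class other than those of Y and H is kept with probability at least $1/4$. Let $A$ be the best weight over a sample space of polynomial size.

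Separately, run Eq. (5) on the Y and H gates of each qubit, and let $B$ be the total weight. This is optimal for those gates, since Y and H do not commute and the replacement used for $k\le2$ removes interlacing within a class. The optimum is therefore at most $4A+B\le5\max(A,B)$.

For hardness, take a cubic graph with one qubit per vertex. List a CX for both orientations of every edge, and then repeat the list. All pairs interlace, so a set is feasible exactly when no qubit serves in it as both a control and a target. The largest feasible set thus has the size of a maximum cut, and maximum cut is APX-hard on cubic graphs [16]. ∎

## IV. Extensions

Equation (1) allows any subset whose product is the identity, and hardness of MCP does not by itself imply hardness of this wider problem. For suitable gates, the two problems coincide on our instances.

**Theorem 4.** Let $k\ge2$, $\Gamma=\mathrm X^{\otimes k}+\mathrm Y^{\otimes k}$ and $g=\exp(i\Gamma)$. For circuits over $\{g,g^\dagger\}$, the bound of Theorem 1 with $\kappa=k$ also holds for finding a largest subset of gates whose ordered product is the identity.

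*Proof.* The eigenvalues of $\Gamma$ lie in $\{0,\pm\omega\}$, where $\omega=2$ for even $k$ and $\omega=\sqrt2$ for odd $k$. Replace $g$ by $\exp(i\theta\Gamma)$. The entries of any product of gates are then Laurent polynomials in $\exp(i\omega\theta)$ with algebraic coefficients. By Lindemann's theorem, $\exp(i\omega)$ is transcendental. A product that equals the identity at $\theta=1$ therefore does so for all $\theta$.

Take such a subset in the circuit constructed in Lemma 2 with $j=k$, and expand the logarithm of its product at $\theta=0$. At first order, the signed sum of the operators $\Gamma_{\mathbf q}$ vanishes. Different terms have different supports, so each term is selected in both halves or in neither.

At second order, the Baker–Campbell–Hausdorff formula gives $\sum[\Gamma_{\mathbf q},\Gamma_{\mathbf q'}]=0$. The sum runs over interlacing selected terms with $\mathbf q$ first, since the contributions of nested terms cancel. If $\mathbf q$ and $\mathbf q'$ share the qubit $s$ and have remaining qubits $A$ and $B$, their commutator is

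$$2i\,\mathrm Z_s(\mathrm X_A\mathrm Y_B-\mathrm Y_A\mathrm X_B),$$

where $\mathrm X_A$ denotes X on every qubit of $A$. This is a nonzero combination of Pauli strings with support exactly $\mathbf q\cup\mathbf q'$.

No third term lies within $\mathbf q\cup\mathbf q'$. Such a term would contain $s$, the only variable of its layer there, and so would share two variables with $\mathbf q$ or with $\mathbf q'$. The nonzero commutators thus have distinct supports and cannot cancel. Hence no two interlacing selected terms share a qubit, and the subset is the union of a feasible set of pairs.

The same expansion, applied to $g_{\mathbf q}g_{\mathbf q'}g_{\mathbf q}^\dagger g_{\mathbf q'}^\dagger$ with one shared leg, shows that all $k$ legs are active. The reduction of Theorem 1 therefore applies. ∎

Lemma 2 also yields a deterministic reduction, and a bound in terms of the number $n$ of gates.

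**Theorem 5.** Let $\kappa\ge2$. MCP has no polynomial-time algorithm with constant ratio unless $\mathrm P=\mathrm{NP}$. For any fixed $0<\epsilon<1$, it has none with ratio $2^{\log^{1-\epsilon}n}$ unless NP has quasipolynomial-time algorithms.

*Proof.* We reduce from Label Cover. An instance is a simple bipartite graph with maps $\pi_e:[L]\to\mathbb Z_R$, and $\sigma$ satisfies $e=uv$ if $\pi_e(\sigma(u))=\sigma(v)$. Distinguishing value $1$ from value at most $\gamma$ is NP-hard for every constant $\gamma>0$. For instances of size $n_0$ and any fixed $\epsilon'>0$, it is NP-hard under quasipolynomial reductions with $\gamma=2^{-\log^{1-\epsilon'}n_0}$ [17, 18]. By duplicating labels, we make $L\ge1/\gamma$ a power of two and identify $[L]$ with $\mathbb F_L$.

Create a term for every edge $e=uv$, every $m\in\mathbb Z_R$, every $t\in\mathbb F_L^3$ and every affine map $h:\mathbb F_L^3\to\mathbb F_L$. Its variables are

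$$q_1=(v,\ m-\pi_e(h(t)),\ t),\qquad q_2=(u,m,h),$$

and its address is $(m,(u,h),h(t),(v,t))$, with the entries encoded as integers. The variable $q_2$ determines $m_1$ and $c_1$. For $i=1,2$, the values $q_i$ and $c_i$ together determine the term. Thus $(\ast)$ holds.

If $\sigma$ satisfies every edge, the labels $\lambda(v,z,t)=z+\sigma(v)$ and $\lambda(u,m,h)=\sigma(u)$ satisfy a $1/L$ fraction of the terms.

Now suppose the value is at most $\gamma$, and fix $\lambda$. Put

$$p_{u,m}(a)=\Pr_h[\lambda(u,m,h)=a],\qquad y_{u,m}(t,a)=\Pr_h[\lambda(u,m,h)=a=h(t)].$$

For fixed $a$, the functions $h\mapsto\mathbf 1[h(t)=a]-1/L$ are orthogonal for distinct $t$ and have squared norm at most $1/L$. Bessel's inequality gives $\sum_t(y_{u,m}(t,a)-p_{u,m}(a)/L)^2\le p_{u,m}(a)/L$. By Cauchy–Schwarz,

$$\sum_a\mathbb E_t\,|y_{u,m}(t,a)-p_{u,m}(a)/L|\le L^{-3/2}.$$

Let $\phi_{v,m}(b)$ be the probability that $\pi_e(a)=b$, for a random edge $e=uv$ at $v$ and $a\sim p_{u,m}$. Below, $v$ is weighted by its degree. The satisfied fraction of terms is

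$$\mathbb E_{e,m,t}\sum_ay_{u,m}(t,a)\,\mathbf 1[\lambda(v,m-\pi_e(a),t)=m]\le L^{-3/2}+L^{-1}\,\mathbb E_{v,z}\max_b\phi_{v,z+b}(b).$$

Moreover,

$$\Big(\mathbb E_{v,z}\max_b\phi_{v,z+b}(b)\Big)^2\le\mathbb E_{v,m}\sum_b\phi_{v,m}(b)^2\le\mathbb E_{v,m}\max_b\phi_{v,m}(b)\le\gamma .$$

The last step holds because, for each $m$, the average over $v$ is the expected value of a randomized Label Cover assignment. The satisfied fraction is thus at most $2\sqrt\gamma/L$. Lemma 2 transfers the gap $1/(2\sqrt\gamma)$ to a circuit of size polynomial in $n_0$ and $1/\gamma$. Taking $\gamma$ constant proves the first claim, and taking $\epsilon'<\epsilon$ proves the second. ∎

Theorems 2 and 5 give a dichotomy. Assuming $\mathrm P\ne\mathrm{NP}$, a finite set of one- and two-qubit gates admits a constant-factor approximation for MCP if and only if each of its gates conserves a nonscalar single-qubit observable.

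## V. Conclusions

Assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$, the best polynomial-time approximation ratio for Max Conjugation Pairs is $d^{1-1/\kappa}$ up to logarithmic factors, for every finite gate set. The choice of basis therefore decides what a compiler can guarantee. With the usual CX-based basis, a simple algorithm always recovers a fifth of the optimal weight. With SWAP or iSWAP in the basis, no constant fraction can be guaranteed.

These are worst-case bounds, and we have not evaluated the algorithms numerically. The logarithmic gap between Theorems 1 and 2 remains open, as does the best constant in Theorem 3. Since load is at most depth, Theorem 2 also holds with depth in place of $d$. The lower bounds use unrestricted connectivity and do not bound the depth, so better ratios may be possible for shallow or geometrically local circuits.
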